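# Ground states of neutron $^3P_2$ superfluids at all temperatures and magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which uniform states are ground states of the neutron $^3P_2$ superfluid in weak-coupling quasiclassical theory. The proof covers every temperature, every Zeeman field, and all five complex components of the order parameter, with no Ginzburg-Landau expansion and no symmetry ansatz. Below $T_c$, the ground state is uniaxial nematic at zero field, $D_2$ biaxial nematic below a single positive critical field, and $D_4$ biaxial nematic above it. We also bound the critical field and the free-energy cost of breaking time-reversal symmetry.

## I. Introduction

Neutrons in the core of a neutron star are expected to form spin-triplet $P$-wave pairs with total angular momentum $J=2$ [1,2]. The order parameter of this $^3P_2$ superfluid is a complex traceless symmetric $3\times3$ tensor $A$. It has five complex components, like that of a spin-2 Bose-Einstein condensate (BEC).

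The states allowed by symmetry are well understood. Mermin minimized the general quartic Ginzburg-Landau (GL) energy [3], and Gufan *et al.* found the invariants and strata of the orbit space, including time reversal [4]. Kobayashi and Nitta related the $^3P_2$ and spin-2 BEC formulations, and listed fifteen symmetric states as candidates for the ground state in a magnetic field [5]. A list of this kind does not decide which candidates occur. It also leaves open whether a state without symmetry has a lower energy.

Near $T_c$, the energetics has been studied by the GL expansion [2,6–8]. It favors the uniaxial nematic (UN), $D_2$ biaxial nematic ($D_2$BN), and $D_4$ biaxial nematic ($D_4$BN) states. At eighth order, however, only the $D_4$BN state survives below $0.796\,T_c$, even at zero field. The authors of Ref. [5] attributed this to the truncation.

Beyond the GL regime, Khodel, Khodel, and Clark studied the unitary solutions of the zero-field gap equation [9]. Mizushima and collaborators computed the quasiclassical phase diagram numerically, and found the three nematic phases and no nonunitary phase [10,11]. With particle-hole asymmetry and a three-parameter ansatz, they later found magnetized phases at high temperature and strong field [12]. To our knowledge, global minimality over all complex $A$ has not been proved away from $T_c$, even at zero field.

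When all $P$-wave channels are degenerate, a convexity argument shows that the isotropic Balian-Werthamer state is the absolute minimum [13]. That argument does not settle the $J=2$ problem. A real traceless $A$ always gives an anisotropic gap. A complex $A$ can reduce the anisotropy, but it then splits the two quasiparticle branches. These effects must be compared with each other and with Pauli pair breaking.

Our aim is to make this comparison for every $A$. We assign to each order parameter an explicit nematic state with the same amplitude and no greater free energy. This reduces the candidates of Ref. [5] to three, excludes all states without symmetry, and proves the sequence of phases found numerically in Refs. [10,11].

Section II gives the free energy and states the results. Section III compares a general state with a nematic state. Section IV classifies the ground states, and Sec. V discusses the scope of the results.

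## II. Formulation

In this section, we express the free energy through a root of a cubic equation and state our theorems. We set $\hbar=k_B=1$.

### A. Free energy

Let $\boldsymbol k$ be a unit vector on the Fermi sphere, and let $\langle\cdots\rangle$ denote the average over it. Write $A=X+iY$ with $X,Y$ real, so that the $d$-vector is $\boldsymbol d=A\boldsymbol k=\boldsymbol x+i\boldsymbol y$. The Zeeman field is $\boldsymbol h=h\boldsymbol n$, with $h\ge0$ and $|\boldsymbol n|=1$. Define

$$
\begin{gathered}
\lambda=|\boldsymbol d|^2,\qquad s=|\boldsymbol n\cdot\boldsymbol d|^2,\qquad \boldsymbol p=\boldsymbol x\times\boldsymbol y,\\
\Delta^2=\langle\lambda\rangle=\tfrac13\,\mathrm{tr}A^*A,\qquad t=\frac{|\mathrm{tr}A^2|}{\mathrm{tr}A^*A}.
\end{gathered}\tag{1}
$$

In the notation of Ref. [5], $\Delta^2=\rho$ and $t=|\Psi_{20}|/\rho$. The nematic states, which are real up to a phase, are exactly those with $t=1$.

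With time-reversed holes, the Bogoliubov-de Gennes matrix is

$$H=\xi\tau_3-\boldsymbol h\cdot\boldsymbol\sigma+(\boldsymbol x\cdot\boldsymbol\sigma)\tau_1-(\boldsymbol y\cdot\boldsymbol\sigma)\tau_2 .$$

The traceless part of $H^2$ is a combination of the anticommuting matrices $\sigma_i\tau_3,\tau_1,\tau_2$. This gives the known spectrum (see, e.g., Ref. [14])

$$E_\pm^2=\xi^2+h^2+\lambda\pm2\sqrt{|\boldsymbol p-\xi\boldsymbol h|^2+h^2s}.\tag{2}$$

We write $\mathsf S=2\pi T\sum_{\omega>0}$ for the sum over fermionic Matsubara frequencies, and $\mathsf S=\int_0^\infty d\omega$ at $T=0$. With $W=\omega^2+h^2+\lambda$, put

$$Q(\xi)=\prod_\pm(\omega^2+E_\pm^2)=(\xi^2+W)^2-4|\boldsymbol p-\xi\boldsymbol h|^2-4h^2s.\tag{3}$$

In the quasiclassical approximation, the density of states per spin $N(0)$ is constant. The free-energy density $f$, measured from the normal state, is a constant times $\Delta^2$ plus

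$$-\frac{N(0)}{2\pi}\,\mathsf S\int d\xi\,\Big\langle\ln\frac{Q}{Q|_{A=0}}\Big\rangle .$$

The quartic $Q$ is positive and has no cubic term. Its roots are therefore $\xi_0\pm i\eta_1$ and $-\xi_0\pm i\eta_2$, with $\eta_{1,2}>0$. The $\xi$ integral equals $4\pi(V-\omega)$, where $V=(\eta_1+\eta_2)/2$. Hence

$$f(A)=f_{\rm BCS}(\Delta)-2N(0)\,G(A),\qquad G(A)=\mathsf S\big\langle V-\sqrt{\omega^2+\Delta^2}\big\rangle.\tag{4}$$

Here $f_{\rm BCS}$ is the zero-field free energy of an isotropic gap with the same $T_c$. It vanishes at $\Delta=0$ and obeys

$$\frac1{N(0)}\frac{\partial f_{\rm BCS}}{\partial\Delta^2}=\ln\frac\Delta{\Delta_0}+2\int_0^\infty d\xi\,\frac{n_F(\sqrt{\xi^2+\Delta^2})}{\sqrt{\xi^2+\Delta^2}},\tag{5}$$

where $n_F$ is the Fermi function and $\Delta_0=\pi e^{-\gamma_E}T_c$. A ground state is a global minimizer of $f$.

Over pairs of roots of $Q$, the quantity $-(\xi_i+\xi_j)^2/4$ takes the values $V^2$, $(\eta_1-\eta_2)^2/4$, and $-\xi_0^2$. Thus $u=V^2$ is the largest root of the resolvent cubic of $Q$, which can be written as

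$$u=\omega^2+\lambda-\frac{h^2s+\boldsymbol p^2}{u+h^2}-\frac{(\boldsymbol h\cdot\boldsymbol p)^2}{u(u+h^2)}.\tag{6}$$

With the $3\times2$ matrix $Z=(\boldsymbol x\ \ \boldsymbol y)$, Eq. (6) is equivalent to

$$\det\Big[1-Z^T(u+\boldsymbol h\boldsymbol h^T)^{-1}Z-\frac{\omega}{\sqrt u}\sigma_2\Big]=0 .$$

So $V^2$ is the value of $u$ at which the largest eigenvalue of $Z^T(u+\boldsymbol h\boldsymbol h^T)^{-1}Z+\omega\sigma_2/\sqrt u$ equals one. That eigenvalue decreases with $u$ and does not increase with $h$. Therefore

$$f(A)\ \text{is nondecreasing in } h \text{ at fixed } A \text{ and } \boldsymbol n.\tag{7}$$

### B. Auxiliary functions

Let $E=\sqrt{\omega^2+\lambda}$. For $0\le s\le\lambda$, let $v(\lambda,s)$ be the value of $V$ when $\boldsymbol p=0$. It satisfies

$$\frac{E^2-s}{v^2}+\frac{s}{v^2+h^2}=1,\qquad 2v^2=W-2h^2+\sqrt{W^2-4h^2s}.\tag{8}$$

The function $v$ is increasing and concave in $\lambda$, and nonincreasing and concave in $s$. It strictly decreases with $h$ when $s>0$.

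Put $\gamma=h^2/(v^2+h^2)$, so that $v^2=E^2-\gamma s$. Differentiation gives

$$c\equiv\frac{\partial v}{\partial\lambda}=\frac1{2v}\Big(1-\frac{\gamma s}{v^2+h^2}\Big)^{-1},\qquad\frac{\partial v}{\partial s}=-\gamma c.\tag{9}$$

Let $c_0=1/(2E)$. Equation (8) implies $s<v^2+h^2$, and hence $v^2+h^2\ge E^2$. It follows that $1\ge c_0/c\ge(1-\gamma s/E^2)^{3/2}$, so

$$0\le c-c_0\le\frac{3s}{2E^2}\,\gamma c.\tag{10}$$

The function $u+h^2s/(u+h^2)$ has slope at most one. It equals $E^2$ at $u=v^2$ and exceeds $E^2$ for larger $u$. By Eq. (6), its value at $u=V^2$ is at most $E^2-\boldsymbol p^2/(V^2+h^2)$. Hence $V\le v\le E$ and $v^2-V^2\ge\boldsymbol p^2/(E^2+h^2)$. Together with $E^2-v^2=\gamma s$, this gives

$$v-V\ge\frac{\boldsymbol p^2}{2E(E^2+h^2)},\qquad E-v\ge\frac{h^2s}{2E(E^2+h^2)}.\tag{11}$$

The temperature enters our estimates through

$$w(\lambda)=\mathsf S\,E^{-3},\qquad R(\lambda)=\lambda w(\lambda)=1-\int_0^\infty\frac{d\xi/T}{1+\cosh(\sqrt{\xi^2+\lambda}/T)}.\tag{12}$$

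The integral is the Yosida function [15], and $R=1$ at $T=0$. The function $w$ is decreasing and convex. The function $R$ is nondecreasing and concave, because

$$\frac2{1+\cosh(\sqrt z/T)}=\prod_{\omega>0}(1+z/\omega^2)^{-2}$$

is decreasing and log-convex in $z$. In particular, $0\le-w'(\lambda)\le w(\lambda)/\lambda$. Finally, the arithmetic-geometric mean inequality gives

$$\mathsf S\,\frac1{E(E^2+h^2)}\ge w\big(\lambda+\tfrac23h^2\big).\tag{13}$$

### C. Statement of the results

Take the first coordinate axis along $\boldsymbol n$, and define

$$A_q=\Delta\,\mathrm{diag}\Big(\sqrt q,\ \frac{\sqrt{6-3q}-\sqrt q}2,\ -\frac{\sqrt{6-3q}+\sqrt q}2\Big).\tag{14}$$

This is the $D_4$BN state for $q=0$, a $D_2$BN state for $0<q<1/2$, and the UN state for $q=1/2$. We call two states equivalent if they differ by a phase and a rotation that fixes $\boldsymbol h$.

**Theorem 1.** *For each $0\le T<T_c$, there is a field $h_c(T)$ with*

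$$0<h_c(T)\le\sqrt{9e/50}\;\Delta_0<1.24\,T_c$$

*such that every ground state is equivalent to some $A_q$ with $\Delta>0$, where*

- *$q=1/2$ if $h=0$;*
- *$0<q<1/2$ if $0<h<h_c$;*
- *$0\le q<1/2$ if $h=h_c$;*
- *$q=0$ if $h>h_c$.*

Theorem 1 rests on a comparison at fixed amplitude, which does not require $A$ to solve the gap equation.

**Theorem 2.** *Let $T\ge0$, and let $A$ have amplitude $\Delta>0$. Let $m_1$ be the smallest eigenvalue of $\mathrm{Re}(A^*A)/\Delta^2$, and put $q=\max(0,\,m_1-1+t)$. Then $q\le1/2$, and the following hold.*

*(a) If $h^2\le9\Delta^2/50$, then*

$$f(A)-f(A_q)\ge\frac{N(0)\,\Delta^2R(\Delta^2)}{100}\,(1-t^2).\tag{15}$$

*The left side vanishes only if $A$ is equivalent to $A_q$.*

*(b) If $h^2\ge9\Delta^2/50$, then $f(A)\ge f(A_0)$, with equality only if $A$ is equivalent to $A_0$.*

## III. Relation between general states and nematic states

In this section, we prove Theorem 2(a). We use units in which $\Delta=1$, and assume $h^2\le9/50$.

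Choose the phase of $A$ so that $\mathrm{tr}A^2\ge0$. Then

$$\mathrm{tr}XY=0,\qquad a\equiv\mathrm{tr}X^2=\tfrac32(1+t),\qquad b\equiv\mathrm{tr}Y^2=\tfrac32(1-t).$$

The matrix $M=X^2+Y^2$ has eigenvalues $m_1\le m_2\le m_3$ with sum three, and $\lambda=\boldsymbol k^TM\boldsymbol k$.

Tracelessness gives $Y^2\le2b/3=1-t$. It also gives $\|X^2-a/3\|=a/\sqrt6$ in the Frobenius norm, and likewise for $Y$. By the triangle inequality,

$$\|M-1\|^2=\tfrac32(1-m_1)^2+\tfrac12(m_3-m_2)^2\ge\tfrac32t^2.\tag{16}$$

Since $m_3-m_2\le3(1-m_1)$, we obtain $m_1\le1-t/2$. Thus $q\le t/2$.

We shall pass from $G(A)$ to $G(A_q)$ through the function

$$J(m,q)=\mathsf S\Big\langle v\Big(\sum_im_ik_i^2,\ qk_1^2\Big)-\sqrt{\omega^2+1}\Big\rangle.\tag{17}$$

### A. Cost of nonunitarity

Let $C=[X,Y]$. We first show that

$$\langle\boldsymbol p^2\rangle=\frac{ab}{15}+\frac{\|C\|^2}{30},\qquad\langle(\lambda-1)\boldsymbol p^2\rangle\le\frac{4\|C\|^2}{105}.\tag{18}$$

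Use axes in which $X=\mathrm{diag}(X_1,X_2,X_3)$. In an average of $\boldsymbol p^2$ with a weight that is even in every $k_i$, the diagonal part of $Y$ and its three off-diagonal entries contribute separately.

For the diagonal part $Y_d$, tracelessness and $\mathrm{tr}XY_d=0$ give

$$\boldsymbol p^2=\tfrac13a\,\mathrm{tr}Y_d^2\,(k_1^2k_2^2+k_2^2k_3^2+k_3^2k_1^2).$$

Its mean is $a\,\mathrm{tr}Y_d^2/15$. By cubic symmetry, it contributes nothing to $\langle(\boldsymbol x^2-a/3)\boldsymbol p^2\rangle$.

The entry $Y_{12}$ gives

$$\boldsymbol p^2=Y_{12}^2\big[X_3^2k_3^2(k_1^2+k_2^2)+(X_1k_1^2-X_2k_2^2)^2\big].$$

Put $X_\pm=X_1\pm X_2$, so that $2a=3X_+^2+X_-^2$. The averages of $k_1^6$, $k_1^4k_2^2$, and $k_1^2k_2^2k_3^2$ are $15/105$, $3/105$, and $1/105$. Therefore

$$\langle k_{1,2}^2\,\boldsymbol p^2\rangle=\frac{Y_{12}^2}{105}(7X_+^2+6X_-^2\pm6X_+X_-),\qquad\langle k_3^2\,\boldsymbol p^2\rangle=\frac{Y_{12}^2}{105}(7X_+^2+2X_-^2).$$

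It follows that $\langle\boldsymbol p^2\rangle=Y_{12}^2(2a+X_-^2)/15$ and

$$\langle(\boldsymbol x^2-\tfrac a3)\boldsymbol p^2\rangle=\frac{Y_{12}^2X_-^2}{105}\big(4X_+^2+\tfrac23X_-^2\big)\le\frac{8a}{315}\,Y_{12}^2X_-^2 .$$

Now sum over the entries, using $\|C\|^2=2\sum_{i<j}Y_{ij}^2(X_i-X_j)^2$. This gives the first relation in Eq. (18), together with $\langle(\boldsymbol x^2-a/3)\boldsymbol p^2\rangle\le4a\|C\|^2/315$. Adding the same bound with $X$ and $Y$ exchanged gives the second relation.

Since $2h^2/3<1/7$, we have $w(\lambda+2h^2/3)\ge w(\lambda+1/7)$. We bound the latter from below by its tangent at $\lambda=1$, and use $0\le-w'(8/7)\le\frac78w(8/7)$:

$$\big\langle\boldsymbol p^2\,w(\lambda+\tfrac17)\big\rangle\ge w(\tfrac87)\Big[\frac{ab}{15}+\Big(\frac1{30}-\frac78\cdot\frac4{105}\Big)\|C\|^2\Big]\ge\frac78R(1)\,\frac{ab}{15}.$$

The coefficient of $\|C\|^2$ is exactly zero. With $ab=\frac94(1-t^2)$, Eqs. (11) and (13) yield

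$$G(A)\le\mathsf S\big\langle v(\lambda,s)-\sqrt{\omega^2+1}\big\rangle-\frac{21}{320}R(1)(1-t^2).\tag{19}$$

### B. Direction of the magnetic field

**Lemma.** *Let $M\ge0$ be a real symmetric $3\times3$ matrix, and let $0\le\beta\le1$, $\omega>0$, and $h\ge0$. Among unit vectors $\boldsymbol n$, the average*

$$I(\boldsymbol n)=\big\langle v\big(\boldsymbol k^TM\boldsymbol k,\ \beta(\boldsymbol n\cdot M^{1/2}\boldsymbol k)^2\big)\big\rangle$$

*is maximal when $M\boldsymbol n=m_1\boldsymbol n$. If $\beta h>0$, there are no other maximizers.*

*Proof.* We may assume $\beta h>0$. Write $I=\omega+\int_\omega^\infty dr\,\langle\Theta(v-r)\rangle$, where $\Theta$ is the step function. Put

$$\epsilon=r^2-\omega^2,\qquad\nu=\omega^2+(1-\beta)h^2,\qquad g=\frac{\beta h^2}{\epsilon+\nu},\qquad L=1+g\,\boldsymbol n\boldsymbol n^T .$$

By Eq. (8), $v>r$ is equivalent to $\boldsymbol k^TM^{1/2}L^{-1}M^{1/2}\boldsymbol k>\epsilon$. The measure of this set depends only on the eigenvalues of the matrix, so we may replace the matrix by $L^{-1/2}ML^{-1/2}$.

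Substitute $\boldsymbol k=L^{1/2}\boldsymbol\ell/|L^{1/2}\boldsymbol\ell|$ with $|\boldsymbol\ell|=1$, and put $\zeta=(\boldsymbol n\cdot\boldsymbol\ell)^2$. The Jacobian is $(1+g)^{1/2}(1+g\zeta)^{-3/2}$, and the condition becomes

$$\boldsymbol\ell^TM\boldsymbol\ell>\mu\equiv\epsilon+\beta h^2\zeta\,\frac{\epsilon}{\epsilon+\nu}.$$

At fixed $\zeta$, we have $d\mu/d\epsilon=(\epsilon^2+\nu\mu)/[\epsilon(\epsilon+\nu)]>0$. Changing the integration variable from $r$ to $\mu$ gives

$$I=\omega+\big\langle\Phi(\boldsymbol\ell^TM\boldsymbol\ell,\zeta)\big\rangle_{\boldsymbol\ell},\qquad\Phi(\mu,\zeta)=\int_0^\mu K(\mu',\zeta)\,d\mu',\tag{20}$$

where

$$K(\mu,\zeta)=\frac{\sqrt{(\epsilon+\nu)(\epsilon+\omega^2+h^2)}}{2\mu^{3/2}}\,\sqrt{\frac\epsilon{\epsilon+\omega^2}}\;\frac{\epsilon^2}{\epsilon^2+\nu\mu}.\tag{21}$$

At fixed $\mu>0$, each of the three factors increases with $\epsilon$, while $\partial\epsilon/\partial\zeta<0$. Hence

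$$\partial_\mu\partial_\zeta\Phi=\partial_\zeta K<0.\tag{22}$$

Let $\boldsymbol m_\perp$ be the part of $M\boldsymbol n$ perpendicular to $\boldsymbol n$, and let $\chi=(\boldsymbol n\cdot\boldsymbol\ell)(\boldsymbol m_\perp\cdot\boldsymbol\ell)$. The derivative of $I$ in the direction $\boldsymbol m_\perp$ is $2\langle\chi\,\partial_\zeta\Phi\rangle$. A half-turn of $\boldsymbol\ell$ about $\boldsymbol n$ preserves $\zeta$, reverses $\chi$, and changes $\boldsymbol\ell^TM\boldsymbol\ell$ by $-4\chi$. Pairing each point with its image and using Eq. (22), we find that the derivative is negative unless $\boldsymbol m_\perp=0$. Every maximizer is therefore an eigenvector of $M$.

We compare eigenvectors by a standard two-point rearrangement. In an eigenbasis, let $\mu=\boldsymbol\ell^TM\boldsymbol\ell$, and let $\tilde\mu$ be its value after exchanging $\ell_1$ and $\ell_j$. Then

$$I(\boldsymbol e_1)-I(\boldsymbol e_j)=\frac12\Big\langle\int_{\tilde\mu}^{\mu}\big[K(\mu',\ell_1^2)-K(\mu',\ell_j^2)\big]d\mu'\Big\rangle .$$

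Because $\mu-\tilde\mu=(m_j-m_1)(\ell_j^2-\ell_1^2)$, this is positive when $m_j>m_1$. ∎

We apply the lemma to $M=X^2+Y^2$. Suppose $q>0$, and let $\beta=q/m_1$. Then

$$X^2\ge M-(1-t)\ge\beta M .$$

The matrices $XM^{-1}X$ and $M^{-1/2}X^2M^{-1/2}$ have the same eigenvalues, so $|M^{-1/2}X\boldsymbol n|^2\ge\beta$. If $\boldsymbol n'$ is the unit vector along $M^{-1/2}X\boldsymbol n$, then

$$s\ge(X\boldsymbol n\cdot\boldsymbol k)^2\ge\beta\,(\boldsymbol n'\cdot M^{1/2}\boldsymbol k)^2 .$$

Since $v$ is nonincreasing in $s$, the lemma gives

$$\mathsf S\big\langle v(\lambda,s)-\sqrt{\omega^2+1}\big\rangle\le J(m,q).\tag{23}$$

For $q=0$, Eq. (23) follows directly from $s\ge0$.

### C. Deformation to a nematic state

Keep $q$ fixed. For $t\le\kappa\le1$, define

$$m_1(\kappa)=q+1-\kappa,\qquad m_{2,3}(\kappa)=\frac{3-m_1(\kappa)}2\mp\frac{\sqrt3}2\sqrt{q(2\kappa-q)}.\tag{24}$$

These numbers are in increasing order because $q\le\kappa/2$. They satisfy $\sum_i[m_i(\kappa)-1]^2=\frac32\kappa^2$. At $\kappa=1$ they are the eigenvalues of $A_q^2$, so $J(m(1),q)=G(A_q)$.

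At the other end of the path,

$$J(m,q)\le J(m(t),q).\tag{25}$$

Indeed, if $q>0$, then $m_1(t)=m_1$, and Eq. (16) gives $m_3(t)-m_2(t)\le m_3-m_2$. Equation (25) follows because $J$ is concave and symmetric in $(m_2,m_3)$. If $q=0$, then $J$ is concave and symmetric in all three $m_i$. In that case $m_1\le1-t$, so $m(t)=(1-t,\,1+t/2,\,1+t/2)$ is a convex combination of permutations of $m$.

For the rest of this subsection, $m_i$ means $m_i(\kappa)$ with $t<\kappa<1$, and $\lambda=\sum_im_ik_i^2$, $s=qk_1^2$. We have

$$\frac{dm}{d\kappa}=(-1,\ \alpha,\ 1-\alpha),\qquad\alpha=\frac12-\frac{\sqrt3}2\sqrt{\frac q{2\kappa-q}}\in\big[0,\tfrac12\big].$$

Since $c\ge c_0$,

$$-\frac{dJ}{d\kappa}\le D_0+D_h,\tag{26}$$

where

$$D_0=\mathsf S\big\langle c_0\,[k_1^2-\alpha k_2^2-(1-\alpha)k_3^2]\big\rangle,\qquad D_h=\mathsf S\big\langle(c-c_0)k_1^2\big\rangle .$$

#### 1. The field-independent term

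Let $\{i,j,l\}=\{1,2,3\}$, and let $r\ge0$ be an integer. Integration by parts in the azimuth about the $l$ axis gives, for smooth $F$ and $\psi$,

$$\big\langle F(\lambda)\psi(k_l)(k_ik_j)^{2r}(k_i^2-k_j^2)\big\rangle=\frac{2(m_i-m_j)}{2r+1}\big\langle F'(\lambda)\psi(k_l)(k_ik_j)^{2r+2}\big\rangle.\tag{27}$$

With $w_j=\langle w(\lambda)k_1^2k_j^2\rangle$, this yields

$$D_0=\tfrac12\big[\alpha(m_2-m_1)w_2+(1-\alpha)(m_3-m_1)w_3\big].$$

Equation (27) also gives $w_2\ge w_3$. The same integration by parts, applied to $k_1^3k_2$, gives

$$w_1-3w_2=-2(m_2-m_1)\langle w'(\lambda)k_1^4k_2^2\rangle\ge0 .$$

The coefficients $\alpha(m_2-m_1)$ and $(1-\alpha)(m_3-m_1)$ add up to $m\cdot dm/d\kappa=3\kappa/2$. Their ratio is at most $m_2/m_3$. Therefore $D_0\le\frac34\kappa\bar w$, where

$$\bar w=\frac{m_2w_2+m_3w_3}{m_2+m_3}\le w_2\le\frac{w_1}3 .$$

Jensen's inequality for the concave function $R$ gives

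$$(3+2m_1)\,\bar w\le\sum_jm_jw_j=\langle k_1^2R(\lambda)\rangle\le\frac13R\Big(\frac{3+2m_1}5\Big)\le\frac{R(1)}3 .$$

We conclude that

$$D_0\le\frac{\kappa R(1)}{4(3+2m_1)}.\tag{28}$$

#### 2. The field-dependent term

The integrand of $D_h$ becomes singular at low temperature when the field closes the gap. We therefore integrate along meridians before estimating it.

On the meridian of azimuth $\phi$, put $z=k_1\in[0,1]$ and $m_\phi=m_2\cos^2\phi+m_3\sin^2\phi$. Then $\lambda=m_1z^2+m_\phi(1-z^2)$. Since $s/E^2\le q/m_1$, Eq. (10) gives $q\gamma c\ge\frac23m_1(c-c_0)$. By Eq. (9),

$$\frac{d(E-v)}{dz}=2z\big[(m_\phi-m_1)(c-c_0)+q\gamma c\big]\ge2z^2\Big(m_\phi-\frac{m_1}3\Big)(c-c_0).$$

The function $E-v$ vanishes at $z=0$. Integrating over $z$ and $\phi$, we obtain

$$D_h\le\frac{\mathsf S\,(E-v)\big|_{\lambda=m_1,\,s=q}}{2\sqrt\Pi}\le\frac q{m_1}\,\frac{\mathsf S\,(E-v)\big|_{\lambda=s=m_1}}{2\sqrt\Pi},\tag{29}$$

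where $\Pi=(m_2-m_1/3)(m_3-m_1/3)$. The second step holds because $E-v$ is convex in $s$ and vanishes at $s=0$.

For $s=\lambda$ and $\boldsymbol p=0$, the spectrum (2) is $|\mathcal E\pm h|$ with $\mathcal E=\sqrt{\xi^2+\lambda}$, as in a singlet superconductor. After subtracting both the $h=0$ and the $A=0$ values, $\ln Q$ decays as $(\omega^2+\xi^2)^{-2}$. We may therefore do the frequency sum before the $\xi$ integral. For $T>0$, the result is

$$\frac\partial{\partial h}\,\mathsf S\,(E-v)\big|_{s=\lambda}=h-\int_0^\infty\frac{\sinh(h/T)\,d\xi}{\cosh(\mathcal E/T)+\cosh(h/T)}\le hR(\lambda+h^2).$$

The inequality uses Eq. (12), $\sinh x\ge x$, and $\cosh x+\cosh y\le1+\cosh\sqrt{x^2+y^2}$. Integration over $h$ gives

$$\mathsf S\,(E-v)\big|_{s=\lambda}\le\tfrac12h^2R(\lambda+h^2).$$

This also holds at $T=0$, by taking the limit.

Since $R$ is nondecreasing and $w$ is decreasing, $R(m_1+h^2)\le R(1)\max(1,m_1+h^2)$. The inequalities $q/m_1\le\kappa$, $q\le\kappa/2$, and $h^2\le1/2$ imply $(q/m_1)\max(1,m_1+h^2)\le\kappa$. Equation (29) thus becomes

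$$D_h\le\frac{\kappa h^2R(1)}{4\sqrt\Pi}.\tag{30}$$

#### 3. Sum of the two terms

Equations (26), (28), and (30) give

$$-\frac{dJ}{d\kappa}\le\kappa R(1)\Big[\frac1{4(3+2m_1)}+\frac9{200\sqrt\Pi}\Big].\tag{31}$$

We use $\kappa\le1$ when $m_1\le1/2$, and $m_2\ge m_1$ when $m_1\ge1/2$. These give

$$\Pi\ge\begin{cases}\frac94-4m_1+\frac{13}9m_1^2,&0\le m_1\le\frac12,\\[3pt]\frac23m_1\big(3-\frac73m_1\big),&\frac12\le m_1\le1.\end{cases}$$

On its interval, each bound is a product of two positive affine functions, so its inverse square root is convex. After substituting these bounds, it therefore suffices to evaluate the bracket in Eq. (31) at $m_1=0,\frac12,1$. The values are

$$\frac1{12}+\frac3{100},\qquad\frac1{16}+\frac9{200}\sqrt{\frac{18}{11}},\qquad\frac1{20}+\frac{27}{400}.$$

All three are below $0.121$. Integrating Eq. (31), we find

$$J(m(t),q)\le G(A_q)+\frac{0.121}2\,R(1)(1-t^2).\tag{32}$$

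### D. Proof of Theorem 2(a)

Equations (19), (23), (25), and (32) combine to give

$$2\,[G(A_q)-G(A)]\ge\Big(\frac{21}{160}-0.121\Big)R(1)(1-t^2)\ge\frac{R(1)}{100}(1-t^2).$$

Restoring $\Delta$ gives Eq. (15).

If $f(A)=f(A_q)$, then $t=1$, so $A=X$ and $q=m_1$. For $h=0$, this already makes $A$ equivalent to $A_q$.

For $h>0$, sign changes of the components of $\boldsymbol k$ in an eigenbasis turn $X\boldsymbol k$ into $M^{1/2}\boldsymbol k$. The lemma with $\beta=1$ then forces $X^2\boldsymbol n=q\boldsymbol n$. If $q>0$, the eigenvalues $\pm\sqrt q$ cannot both occur, since the third eigenvalue would be zero. Thus $X\boldsymbol n=\pm\sqrt q\,\boldsymbol n$ in every case, and $A$ is equivalent to $A_q$. ∎

## IV. Classifying ground states

In this section, we compare the states $A_q$ with one another, and complete the proofs of Theorems 2 and 1. We keep $\Delta=1$ in Secs. IV A–C.

### A. Uniaxial nematic state

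The eigenvalues $m_i$ of $A_q^2$ are the roots of

$$\mu\big(\mu-\tfrac32\big)^2=\delta,\qquad\delta=q\big(\tfrac32-q\big)^2 .$$

The parameter $\delta$ increases with $q$ on $[0,1/2]$. For $0<q<1/2$ the roots are distinct, and $dm_i/d\delta=1/\prod_{j\ne i}(m_i-m_j)$. A derivative with respect to $\delta$ is thus a second divided difference. Applying Eq. (27) twice, with $\varpi=k_1^2k_2^2k_3^2$, gives

$$\frac d{d\delta}\big\langle F(\lambda)\varpi^r\big\rangle=\frac4{(2r+1)^2}\big\langle F'''(\lambda)\varpi^{r+1}\big\rangle.\tag{33}$$

Let $G_0(\delta)$ be the value of $G(A_q)$ at $h=0$, where $V=E$. Equation (33) with $r=0$ and $r=1$ gives

$$\frac{dG_0}{d\delta}=\frac32\,\mathsf S\big\langle E^{-5}\varpi\big\rangle=\big\langle-w'(\lambda)\varpi\big\rangle>0,\qquad\frac{d^2G_0}{d\delta^2}<0.\tag{34}$$

Together with Theorem 2(a), this shows that the UN state is the only zero-field minimizer at each amplitude, up to equivalence.

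### B. $D_4$ biaxial nematic state

At $q=0$, we have $\lambda=\frac32(1-k_1^2)$, and the azimuthal average of $\varpi$ is $k_1^2\lambda^2/18$. The bound $-\lambda^2w'\le R$ and Jensen's inequality give

$$\frac{dG_0}{d\delta}\Big|_{\delta=0}\le\frac{\langle k_1^2R(\lambda)\rangle}{18}\le\frac{R(3/5)}{54}.$$

By the concavity in Eq. (34), the zero-field gain over the $D_4$BN state satisfies

$$G_0(\delta)-G_0(0)\le\frac{qR(3/5)}{24}\Big(1-\frac{2q}3\Big)^2.\tag{35}$$

The field lowers $G(A_q)$ by $\mathsf S\langle E-v\rangle$. At $h^2=9/50$, Eqs. (11) and (13) and the convexity of $w$ give

$$\mathsf S\langle E-v\rangle\ge\frac{h^2q}6\,w\Big(\frac{3+2q}5+\frac{2h^2}3\Big)\ge\frac{qR(3/5)}{24}\Big(1+\frac{5q}9\Big)^{-1}.\tag{36}$$

For $0<q\le1/2$, the right side of Eq. (36) exceeds that of Eq. (35). Hence $f(A_q)>f(A_0)$, and Theorem 2(a) proves Theorem 2(b) at $h^2=9/50$.

For $A_0$, both $s$ and $\boldsymbol p$ vanish, so $f(A_0)$ does not depend on $h$. Equation (7) then extends the result to all larger fields. This completes the proof of Theorem 2. ∎

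### C. $D_2$ biaxial nematic states

Any nonzero field destabilizes the UN state. At $q=1/2$, we have $m_1=m_2$ and $dm/dq=(1,-1,0)$. Equation (20) with $\beta=1$ gives

$$\frac{dG(A_q)}{dq}\Big|_{q=1/2}=\mathsf S\big\langle K(\boldsymbol\ell^TM\boldsymbol\ell,\ell_1^2)\,(\ell_1^2-\ell_2^2)\big\rangle<0\qquad(h>0).\tag{37}$$

The sign follows from Eq. (22) by exchanging $\ell_1$ and $\ell_2$. Differentiation under $\mathsf S$ is also valid at $T=0$, because $K$ remains bounded as $\omega\to0$ when $\mu$ is bounded away from zero.

Thus every minimizer has $q<1/2$ when $h>0$.

### D. Phase diagram

We now vary the amplitude and prove Theorem 1.

Since $V\le E$, Jensen's inequality gives $G\le0$. By Eq. (5),

$$f\ge f_{\rm BCS}\ge N(0)\Delta^2\Big[\ln\frac\Delta{\Delta_0}-\frac12\Big].$$

A ground state therefore exists. For $T<T_c$, the state $A_0$ with small amplitude has $f<0$ at every field. Hence every ground state satisfies $0<\Delta^2<e\Delta_0^2$. By Theorem 2, it is equivalent to some $A_q$.

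Let $f_*(h)=\min_Af(A)$, and let $f_4$ be the minimum of $f(A_0)$ over the amplitude. The constant $f_4$ does not depend on $h$. The function $f_*$ is continuous and at most $f_4$, and it is nondecreasing by Eq. (7).

Section IV A gives $f_*(0)<f_4$. Theorem 2(b) gives $f_*(h)=f_4$ for $h^2\ge9e\Delta_0^2/50$. Consequently,

$$h_c=\min\{h:\ f_*(h)=f_4\}$$

satisfies the stated bounds.

At $h=0$, the ground state has $q=1/2$ by Sec. IV A. For $h>0$, it has $q<1/2$ by Eq. (37). For $h<h_c$, the inequality $f_*<f_4$ excludes $q=0$.

Finally, suppose that a state $A_q$ with $q>0$ were a ground state at some $h>h_c$. Its free energy strictly increases with the field, so it would lie below $f_4$ at $h_c$. This contradicts the definition of $h_c$. ∎

In terms of the invariants of Ref. [5], every ground state lies on the curve

$$\boldsymbol S^2=0,\qquad|\Psi_{20}|^2=\rho^2,\qquad\frac{|\Psi_{30}|^2}{\rho^3}=\frac{|\Phi_{30}|^2}{\rho^3}=\frac{\Gamma_4}{\rho^4}=2\delta .$$

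### E. Fermi-liquid correction

References [10,11] include a self-consistent exchange field with a Landau parameter $-1<F_0^a<0$. The equilibrium state then minimizes

$$f(A,\boldsymbol h)+N(0)\frac{1+F_0^a}{|F_0^a|}\,|\boldsymbol h-\boldsymbol h_N|^2,\qquad\boldsymbol h_N=\frac{\gamma_{\rm n}\boldsymbol B}{2(1+F_0^a)},\tag{38}$$

over both $A$ and $\boldsymbol h$. Here $\gamma_{\rm n}$ is the neutron gyromagnetic ratio.

The sequence of phases is unchanged. At a minimum, $A$ is a ground state for the field $\boldsymbol h$, so Theorem 1 applies. Since $f_*$ depends only on $|\boldsymbol h|$, the field $\boldsymbol h$ is parallel to $\boldsymbol B$. It vanishes exactly when $\boldsymbol B=0$, because the field changes the free energy of the gapped UN state only by $O(h^2)$.

The minimum of Eq. (38) is continuous and nondecreasing in $h_N$. It is below $f_4$ at $h_N=0$. It equals $f_4$ for large $h_N$, because the second term then excludes $h<h_c$. Above the threshold, a minimizer with $q>0$ is impossible: lowering $h$ and $h_N$ together would bring Eq. (38) below $f_4$. There is thus again a single finite positive critical field, with $D_2$BN states below it and the $D_4$BN state above it.

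## V. Summary and Discussion

We have determined which uniform states minimize the quasiclassical weak-coupling free energy of the $^3P_2$ superfluid. Of the candidates in Ref. [5], only the UN, $D_2$BN, and $D_4$BN states occur, and all three occur at every temperature below $T_c$. The field always lies along the principal axis of the smallest gap. No ferromagnetic, cyclic, canted, mixed, or broken axisymmetric state outside the nematic family is a ground state, and neither is any state without symmetry.

Equation (34) also explains the low-temperature behavior of the eighth-order phase diagram in Ref. [5]. At that order, the positive function $(\omega^2+\lambda)^{-5/2}$ is replaced by $\omega^{-5}-\frac52\lambda\omega^{-7}$, which becomes negative at large amplitude. The exact derivative never changes sign, and $h_c$ stays positive down to $T=0$.

The theorems concern global minima among uniform states. They do not classify metastable states or determine the order of the transition at $h_c$, for which Refs. [10,11] give numerical results. The constants $1/100$ and $9/50$ are not claimed to be optimal. We have not treated a self-consistent exchange field with $F_0^a>0$, strong-coupling corrections, $^3P_2$–$^3F_2$ mixing, or particle-hole asymmetry. The last effect produces the magnetized phases of Ref. [12], and Theorem 1 shows that a Zeeman field of any strength cannot produce them within Eq. (4).
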